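\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\res}{res}
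\DeclareMathOperator{\Res}{Res}

\title{A short proof of Shklyarov's conjecture by dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shklyarov conjectured, and Brown and Walker proved, that the canonical pairing on the Hochschild homology of the matrix factorization category of an isolated singularity in $n$ variables is $(-1)^{n(n+1)/2}$ times the residue pairing. We give a short proof. Its main point is that the Hochschild homology of complexes supported at a point carries, up to a scalar, only one linear functional invariant under $x \mapsto 2x$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field of characteristic $0$, let $Q$ be an essentially smooth $k$-algebra, and let $\fm$ be a $k$-rational maximal ideal of $Q$. Suppose $f \in \fm$ has $\fm$ as its only critical point. Set $n = \dim Q_\fm$ and $\Omega^\bullet = \Omega^\bullet_{Q/k}$. We also allow $Q = k[[x_1, \dots, x_n]]$, in which case $\Omega^\bullet$ means the exterior algebra over $Q$ on $dx_1, \dots, dx_n$. The Hochschild homology of the dg-category $mf(Q,f)$ of matrix factorizations has two pairings, one categorical and one given by residues. The purpose of this paper is to give a simpler proof of the theorem of Brown and Walker \cite{BW} that compares them.

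\subsection{Background on the conjecture}

Choose a regular system of parameters $x_1, \dots, x_n$ of $Q_\fm$, and write $dx = dx_1 \cdots dx_n$ and $f_i = \del f/\del x_i$. The $f_i$ form a regular sequence in $Q_\fm$, so the homology of the complex $(\Omega^\bullet, -df)$ is $\Omega^n/df \wedge \Omega^{n-1}$. This space carries the nondegenerate \emph{residue pairing}
$$
\langle g\,dx, h\,dx \rangle_{\res} = \res \left[ \frac{gh\,dx}{f_1, \dots, f_n} \right].
$$
By work of Segal \cite[Corollary 3.4]{Seg} and Polishchuk--Positselski \cite[Section 4.8]{PP}, there is a Hochschild--Kostant--Rosenberg (HKR) isomorphism
$$
\e : HH_*(mf(Q,f)) \longrightarrow \Omega^n/df \wedge \Omega^{n-1}.
$$
Its source carries the \emph{canonical pairing} $\eta_{mf}$ of a proper dg-category. We recall $\eta_{mf}$ and $\e$ in Sections \ref{sec:gen} and \ref{sec:mf}.

Over $\C$, Shklyarov \cite[Theorem 1]{Shk16} showed that a cyclic version $I_f$ of the HKR isomorphism identifies K.~Saito's higher residue pairing with $c_f u^n$ times the canonical pairing on cyclic homology, for some constant $c_f$. The leading terms in the cyclic variable $u$ give
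\begin{equation} \label{eq:cf}
\langle I_f(0)\alpha, I_f(0)\beta \rangle_{\res} = c_f \, \eta_{mf}(\alpha, \beta).
\end{equation}

\begin{conj}[{\cite[Conjecture 3]{Shk16}}] \label{conj}
The constant $c_f$ equals $(-1)^{n(n+1)/2}$.
\end{conj}

Brown and Walker deduce the conjecture from the following result, which we prove in full and without using Shklyarov's theorem.

\begin{thm} \label{main}
For $k$, $Q$, $\fm$ and $f$ as above, and all $\alpha, \beta \in HH_*(mf(Q,f))$,
$$
\langle \e(\alpha), \e(\beta) \rangle_{\res} = (-1)^{n(n+1)/2} \, \eta_{mf}(\alpha, \beta).
$$
\end{thm}

\subsection{Outline of the proof}

We may assume $Q = k[[x_1, \dots, x_n]]$. The morphism complexes of $mf(Q,f)$ belong to the category $mf^\fm(Q,0)$ of complexes supported at $\fm$, so $\eta_{mf}$ factors through a functional
$$
\trace : HH_*(mf^\fm(Q,0)) \to k.
$$
Since $\e$ is multiplicative, the residue pairing factors in the same way through a second functional $\rho$. The problem is to compare the two. We observe:
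\begin{enumerate}
\item both functionals are invariant under the substitution $x_i \mapsto 2x_i$;
\item an invariant functional is determined by its value on a single class, the identity of the Koszul complex (Proposition \ref{unique});
\item on that class, $\trace$ is $1$ and $\rho$ is $(-1)^n$ (Theorem \ref{compare}).
\end{enumerate}
The sign in Theorem \ref{main} is then the result of contracting $dx$ with the $n$ vector fields $-\del/\del x_i$. Beyond elementary homological algebra and the constructions that enter the statement, the proof uses only the Morita invariance of Hochschild homology. In particular, it does not use the bijectivity of $\e$.

The plan of comparing a trace with a residue on $HH_*(mf^\fm(Q,0))$ is due to Brown and Walker, as is the use of the Koszul complex as a generator. Their comparison proceeds by base change and K\"unneth formulas for the trace, for the residue, and for an HKR map with supports. These reduce it to one variable, where they compute the Hochschild homology, lift each member of an infinite basis to a \v{C}ech cycle, and evaluate both functionals. Observations (1) and (2), which are the new idea here, replace that argument. We also dispense with curved dg-categories and Hochschild homology of the second kind. Instead we write $\e$ as an integral over a simplex, in the manner of Jaffe--Lesniewski--Osterwalder \cite{JLO}, and apply the standard manipulations of such integrals (see \cite{Uuy}).

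The other proofs known to us are those of B.~Kim \cite{Kim}, who obtains a global theorem, and of H.~Kim and T.~Kim \cite[Section 3]{KK}. They follow Polishchuk--Vaintrob \cite{PV} in working with the diagonal. That method rests on the homological smoothness of $mf(Q,f)$ and the description of its diagonal bimodule \cite{Dyc}, on the theorem that the Chern character of the diagonal is inverse to the canonical pairing \cite{Shk13}, and on the bijectivity of $\e$. One must then pair this Chern character with residues, by a determinant calculation or by deformation to the normal cone. None of these ingredients is needed below.

In Section \ref{sec:HRR} we recover the Hirzebruch--Riemann--Roch formula of \cite{PV}.

\section{Generalities on Hochschild homology} \label{sec:gen}

This section fixes conventions, which agree with those of \cite{Shk16}. Complexes and dg-categories are $k$-linear and $\Z/2$-graded, brackets are supercommutators, and the Koszul sign rule is in force.

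\subsection{The Hochschild complex}

The Hochschild complex $HH(\cC)$ of a dg-category $\cC$ is the direct sum of the spaces
$$
\Hom(X_1, X_0) \otimes_k \Sigma\Hom(X_2, X_1) \otimes_k \cdots \otimes_k \Sigma\Hom(X_0, X_m), \qquad m \geq 0.
$$
Its homology is written $HH_*(\cC)$. For a chain $\alpha = a_0[a_1|\cdots|a_m]$, put $p_i = |a_0| + \cdots + |a_i| + i$. The differential is $b_1 + b_2$, where $b_2 \alpha = 0$ if $m = 0$, and
\begin{align*}
b_1\alpha &= \del a_0[a_1|\cdots|a_m] - \sum_{i=1}^m (-1)^{p_{i-1}} a_0[\cdots|\del a_i|\cdots], \\
b_2\alpha &= (-1)^{p_0} a_0a_1[a_2|\cdots|a_m] + \sum_{i=1}^{m-1} (-1)^{p_i} a_0[\cdots|a_ia_{i+1}|\cdots] \\
&\qquad - (-1)^{p_{m-1}(|a_m|+1)} a_ma_0[a_1|\cdots|a_{m-1}].
\end{align*}
We use Morita invariance in the following form; see \cite[Section 5.3]{Kel}, and \cite[Section 1]{PV} for the $\Z/2$-graded setting.
\begin{itemize}
\item[(M1)] Let $\cC \to \cD$ be a dg-functor, with $\cD$ pretriangulated, that is a quasi-isomorphism on morphism complexes. If its image generates the homotopy category of $\cD$ under shifts, cones and summands, it induces an isomorphism on $HH_*$.
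\item[(M2)] Two dg-functors related by a natural homotopy equivalence induce the same map on $HH_*$.
\end{itemize}

\subsection{The canonical pairing}

The K\"unneth map $\times : HH(\cC) \otimes_k HH(\cD) \to HH(\cC \otimes_k \cD)$ is the natural chain map
$$
a_0[a_1|\cdots|a_m] \times c_0[c_1|\cdots|c_l] = \sum \pm (a_0 \otimes c_0)[z_1|\cdots|z_{m+l}].
$$
Here $(z_1, \dots, z_{m+l})$ runs over the shuffles of $(a_i \otimes 1)_{i \geq 1}$ with $(1 \otimes c_j)_{j \geq 1}$, and $\pm$ is the Koszul sign for rearranging the symbols $a_0, \Sigma a_1, \dots, \Sigma a_m, c_0, \Sigma c_1, \dots, \Sigma c_l$. There is also an isomorphism of complexes $\Phi : HH(\cC) \to HH(\cC^{\mathrm{op}})$, given by
$$
\Phi(a_0[a_1|\cdots|a_m]) = (-1)^{m + \kappa} a_0[a_m|\cdots|a_1], \qquad \kappa = \sum_{1 \leq i < j \leq m} (|a_i|+1)(|a_j|+1).
$$
Let $\Perf(k)$ be the dg-category of complexes with finite dimensional homology. By (M1), the inclusion of the object $k$ identifies $HH_*(\Perf(k))$ with $HH_*(k) = k$.

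\begin{defn}
Suppose $\cC$ is proper, meaning that its morphism complexes lie in $\Perf(k)$. The \emph{canonical pairing} sends $(\alpha, \beta)$ to the image of $\alpha \times \Phi\beta$ in $HH_*(\Perf(k)) = k$ under the functor $(X,Y) \mapsto \Hom(Y,X)$.
\end{defn}

\section{The HKR map for matrix factorization categories} \label{sec:mf}

\subsection{Matrix factorizations}

For any $w \in Q$, an object of $mf(Q,w)$ is a finitely generated graded projective $Q$-module $X$ with an odd endomorphism $\delta$ whose square is $w$. Morphisms are $Q$-linear maps, with differential $\del a = [\delta, a]$. Letting $Q$ act on the entry $a_0$ makes $HH(mf(Q,w))$ a complex of $Q$-modules.

The K\"unneth map followed by the functor $\otimes_Q$ gives a $Q$-bilinear chain map
$$
\star : HH(mf(Q,w_1)) \otimes_k HH(mf(Q,w_2)) \to HH(mf(Q,w_1+w_2)).
$$
Write $a^*(\xi) = (-1)^{|a||\xi|}\xi \circ a$ for the transpose of $a$. The map $\Phi$ followed by the duality functor $(X,\delta) \mapsto (X^*, -\delta^*)$ gives a chain map
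$$
\Psi : HH(mf(Q,w)) \to HH(mf(Q,-w)), \qquad a_0[a_1|\cdots|a_m] \mapsto (-1)^{m+\kappa} a_0^*[a_m^*|\cdots|a_1^*].
$$

\subsection{The HKR map}

Choose a connection $\nabla$ on each object of $mf(Q,w)$. For a morphism $a$, let $a' = [\nabla, a]$, a $Q$-linear map with coefficients in $\Omega^1$, of total parity $|a|+1$. We have
$$
(ac)' = a'c + (-1)^{|a|}ac' \qquad \text{and} \qquad \delta'\delta - \delta\delta' = dw.
$$
Extend the supertrace by $\str(\omega \, a) = \omega \str(a)$ for $\omega \in \Omega^\bullet$; it vanishes on supercommutators. The HKR map (see \cite{Seg} and \cite[Section 5]{BWc}) is the $Q$-linear map $\e : HH(mf(Q,w)) \to \Omega^\bullet$ defined by
\begin{equation} \label{eq:series}
\e(a_0[a_1|\cdots|a_m]) = \sum_{i_0, \dots, i_m \geq 0} \frac{(-1)^I}{(m+I)!} \str\bigl(a_0 (\delta')^{i_0} a_1' (\delta')^{i_1} \cdots a_m' (\delta')^{i_m}\bigr),
\end{equation}
where $I = i_0 + \cdots + i_m$ and each $\delta$ belongs to the object on which it acts.

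Set $A(s) = e^{-s\delta'} A e^{s\delta'}$, which is a polynomial in $s$ because $\delta'$ is nilpotent. Let $\Delta^m$ be the simplex $0 = s_0 \leq s_1 \leq \cdots \leq s_m \leq s_{m+1} = 1$. The integral of $\prod_j (s_{j+1} - s_j)^{i_j}/i_j!$ over $\Delta^m$ is $1/(m+I)!$, so
\begin{equation} \label{eq:integral}
\e(a_0[a_1|\cdots|a_m]) = \int_{\Delta^m} \str\bigl(a_0 \, a_1'(s_1) \cdots a_m'(s_m) \, e^{-\delta'}\bigr).
\end{equation}
Monomials have rational integrals, so this makes sense over $k$. The next lemma is known. We include its proof because the signs matter.

\begin{lem} \label{chain}
The map $\e$ is a chain map to $(\Omega^\bullet, -dw)$. The map it induces on homology does not depend on the connections.
\end{lem}

\begin{proof}
From $[\delta, \delta'] = -dw$ and $(\del a)' = [\delta', a] - [\delta, a']$ we obtain
$$
[\delta, e^{-s\delta'}] = s \, dw \, e^{-s\delta'} \qquad \text{and} \qquad [\delta, a'(s)] = -(\del a)'(s) - \tfrac{d}{ds} a(s).
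$$
Apply $\str [\delta, -] = 0$ to the product in \eqref{eq:integral}. This gives
$$
-dw \wedge \e(\alpha) = \e(b_1\alpha) - \sum_{i=1}^m (-1)^{p_{i-1}} \int_{\Delta^m} \str\bigl(a_0 \, a_1'(s_1) \cdots \tfrac{d}{ds_i} a_i(s_i) \cdots a_m'(s_m) \, e^{-\delta'}\bigr).
$$
In the $i$th summand, integrate $s_i$ from $s_{i-1}$ to $s_{i+1}$. The face $s_1 = 0$ contributes the first term of $\e(b_2\alpha)$. For $0 < i < m$, the two contributions of the face $s_i = s_{i+1}$ combine to give the term containing $(a_ia_{i+1})'$. The face $s_m = 1$ contributes the last term, by $a_m(1)e^{-\delta'} = e^{-\delta'}a_m$ and cyclicity of $\str$. Thus the right-hand side is $\e(b_1\alpha + b_2\alpha)$.

The same calculation applies to the equivalent dg-category whose objects are all pairs $(X, \nabla)$. Two choices of connections give isomorphic functors into it, so (M2) yields the second assertion.
\end{proof}

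\subsection{Passing to power series} \label{sec:complete}

Contracting $\delta'\delta - \delta\delta' = df$ with a vector field $\xi$ shows that $\xi(f)$ acts null-homotopically on every object of $mf(Q,f)$. Hence so does a power of $\fm$, and the homology of $\Hom(Y,X)$ has finite length and is supported at $\fm$. Flat base change to $\widehat{Q} = k[[x_1, \dots, x_n]]$ is therefore a quasi-isomorphism on morphism complexes, and it preserves $\eta_{mf}$ by (M2). It commutes with $\e$, for the induced connections, and it changes neither $\Omega^n/df \wedge \Omega^{n-1}$ nor the residue pairing.

It is thus enough to prove Theorem \ref{main} for $Q = k[[x_1, \dots, x_n]]$, and \emph{we work over this ring until that proof is complete}. We take objects to be free modules with a homogeneous basis, and we use the connection given by the basis, so that $a' = \sum_i dx_i \, \del a/\del x_i$. Tensor products and duals receive the induced bases.

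\subsection{Compatibility with products and duals}

The following identities hold for chains. They correspond to the compatibilities established in the derived category in \cite[Section 3]{BW}. We write $\e_p$ for the component of $\e$ in $\Omega^p$.

\begin{lem} \label{mult}
We have $\e(\alpha \star \gamma) = \e(\alpha) \wedge \e(\gamma)$ and $\e_p(\Psi\alpha) = (-1)^p \e_p(\alpha)$.
\end{lem}

\begin{proof}
Let $\alpha = a_0[a_1|\cdots|a_m]$ and $\gamma = c_0[c_1|\cdots|c_l]$. On a tensor product, $\delta'$ is the sum of the commuting even operators $\delta' \otimes 1$ and $1 \otimes \delta'$. So $e^{-\delta'}$ factors, $(a \otimes 1)'(s) = a'(s) \otimes 1$, and $(1 \otimes c)'(s) = 1 \otimes c'(s)$. Apply \eqref{eq:integral} to one shuffle in $\alpha \star \gamma$, and move the operators on the first tensor factor to the left. Since $a'(s)$ has the parity of $\Sigma a$, this cancels the sign of the shuffle. Since $\str(A \otimes B) = \str(A) \wedge \str(B)$, the integrand becomes the product of those for $\alpha$ and $\gamma$. It is integrated over the part of $\Delta^m \times \Delta^l$ where the coordinates are interleaved according to the shuffle. These parts triangulate $\Delta^m \times \Delta^l$, which proves the first identity.

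Extend transposition by $(\omega \, a)^* = \omega \, a^*$. Then $(a^*)' = (a')^*$, $\str(A^*) = \str(A)$, and $(AB)^* = (-1)^{|A||B|}B^*A^*$. Consequently $\str(a_0B) = \str(a_0^*B^*)$. As $\delta'$ is even, it follows that
$$
\str\bigl(a_0 (\delta')^{i_0} a_1' \cdots a_m' (\delta')^{i_m}\bigr) = (-1)^\kappa \str\bigl(a_0^* ((\delta^*)')^{i_m} (a_m^*)' \cdots (a_1^*)' ((\delta^*)')^{i_0}\bigr).
$$
The corresponding term of $\e(\Psi\alpha)$ in \eqref{eq:series} has two more signs: $(-1)^m$ from $\Psi$, and $(-1)^I$ from the differential $-\delta^*$. It is a form of degree $m + I$, so the second identity follows.
\end{proof}

\section{Proof of the main theorem}

For a sequence $t = (t_1, \dots, t_n)$ in $Q$, let $K(t)$ be the Koszul complex. It is the exterior algebra over $Q$ on odd generators $e_1, \dots, e_n$, with basis the monomials $e_S$ for $S \subseteq \{1, \dots, n\}$. Its differential is $\sum_i t_ie_i^*$, where $e_i^*$ denotes contraction. We abbreviate $x^N = (x_1^N, \dots, x_n^N)$ and $K = K(x)$.

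Let $mf^\fm(Q,0)$ be the full subcategory of $mf(Q,0)$ on the complexes on which some power of $\fm$ acts null-homotopically. It is closed under shifts and cones, and it contains $K$. By Section \ref{sec:complete}, it also contains $X \otimes_Q Y$ for $X \in mf(Q,f)$ and $Y \in mf(Q,-f)$.

\subsection{The trace map and dilation}

The forgetful functor to $\Perf(k)$ induces a map
$$
\trace : HH_*(mf^\fm(Q,0)) \to k.
$$
The natural isomorphism $X \otimes_Q Y^* \cong \Hom(Y,X)$ and the naturality of the K\"unneth map give
\begin{equation} \label{eq:eta}
\eta_{mf}(\alpha, \beta) = \trace(\alpha \star \Psi\beta).
\end{equation}

Let $\Lambda \subseteq \End(K)$ be the exterior $k$-algebra generated by the cycles $e_1^*, \dots, e_n^*$, and let $j : \Lambda \to mf^\fm(Q,0)$ be the inclusion. We reprove the following fact from \cite[Section 4.1]{BW}.

\begin{lem} \label{generate}
The map $j_* : HH_*(\Lambda) \to HH_*(mf^\fm(Q,0))$ is an isomorphism.
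\end{lem}

\begin{proof}
We check the hypotheses of (M1). The quasi-isomorphism $\End(K) \to \Hom_Q(K,k)$ restricts to an isomorphism on $\Lambda$, so $\Lambda \to \End(K)$ is a quasi-isomorphism.

As $Q$ has finite global dimension, acyclic complexes of projective modules are contractible. Hence every complex of projectives is homotopy equivalent to its semi-free resolution, and we may test generation in the derived category of $\Z/2$-graded complexes, where $K \cong k$. Given $P \in mf^\fm(Q,0)$, choose $N$ so that each $x_i^N$ is null-homotopic on $P$. The cone of a null-homotopic map splits, so $P$ is a summand of $P \otimes_Q K(x^N) \cong P/(x^N)P$. The $\fm$-adic filtration of the last complex is finite, and its quotients are finite dimensional complexes of $k$-vector spaces. Each of these is isomorphic in the derived category to a finite sum of shifts of $k$.
\end{proof}

Let $\sigma$ be the automorphism $x_i \mapsto 2x_i$ of $Q$. Applying $\sigma$ to all matrix entries defines a $k$-linear dg-automorphism of $mf^\fm(Q,0)$. Call a $k$-linear functional $\ell$ on $HH_*(mf^\fm(Q,0))$ \emph{invariant} if $\ell \circ \sigma_* = \ell$.

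\begin{prop} \label{unique}
Every invariant functional $\ell$ satisfies $\ell = \ell(\id_K[\,]) \cdot \trace$.
\end{prop}

\begin{proof}
The functor $\sigma$ takes $K$ to $K(2x)$ and fixes the constant matrices $e_i^*$. The isomorphism $K(2x) \to K$ given by $e_S \mapsto 2^{|S|}e_S$ conjugates $e_i^*$ to $e_i^*/2$. Thus $\sigma \circ j \cong j \circ \theta$, where $\theta$ is the automorphism $e_i^* \mapsto e_i^*/2$ of $\Lambda$.

The complex $HH(\Lambda)$ is a direct sum of subcomplexes indexed by \emph{weight}, the total number of factors $e_i^*$ in a chain. For a class $\gamma$ of weight $r$, (M2) gives
$$
\ell(j_*\gamma) = \ell(\sigma_*j_*\gamma) = \ell(j_*\theta_*\gamma) = 2^{-r}\ell(j_*\gamma).
$$
So $\ell \circ j_*$ vanishes in positive weight. The weight zero subcomplex is $HH(k)$, whose homology is spanned by $1[\,]$. By Lemma \ref{generate}, $\ell$ is therefore determined by $\ell(\id_K[\,])$.

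It remains to see that $\trace$ is invariant and has value $1$ on $\id_K[\,]$. Applying $\sigma$ to coordinates is a natural isomorphism $P \to \sigma(P)$ of complexes of $k$-vector spaces, and $k \to K$ is a homotopy equivalence over $k$. Both claims now follow from (M2).
\end{proof}

\begin{rem}
Homological degree cannot play the role of weight. If $K$ is given its usual $\Z$-grading, the cycles $1[e_i^*|\cdots|e_i^*]$ of every length have degree zero.
\end{rem}

\subsection{The residue map}

Let $t$ be a system of parameters of $Q$, and write $x_i^N = \sum_j c_{ij}t_j$ for some $N \geq 1$. Grothendieck's residue symbol is given by the classical rule (see \cite{Kun})
\begin{equation} \label{eq:symbol}
\res \left[ \frac{g\,dx}{t} \right] = \text{the coefficient of } (x_1 \cdots x_n)^{N-1} \text{ in } g \det(c_{ij}).
\end{equation}

Say that a complex $(C,D)$ of $Q$-modules is \emph{supported at $\fm$} if each $C[1/x_i]$ is acyclic. From now on, a \emph{chain map} between complexes of $Q$-modules is a $Q$-linear map that commutes with the differentials, with no sign and no condition on parity. An odd chain map becomes an even one when the two graded pieces of its target are exchanged. The next lemma is a standard construction from local duality; compare \cite{DM}, where null-homotopies are used as in part (3).

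\begin{lem} \label{residue}
Let $C$ be supported at $\fm$, and let $\psi : C \to \Omega^n$ be $Q$-linear with $\psi D = 0$. Every class in $H_*(C)$ has the form $[\phi(1)]$ for some $N$ and some chain map $\phi : K(x^N) \to C$. There is a unique $k$-linear map $\Res_\psi : H_*(C) \to k$ such that
\begin{equation} \label{eq:Res}
\Res_\psi [\phi(1)] = \res \left[ \frac{\psi\phi(e_1 \cdots e_n)}{t} \right]
\end{equation}
for all systems of parameters $t$ and all chain maps $\phi : K(t) \to C$. Moreover:
\begin{enumerate}
\item If $v : C' \to C$ is a chain map and $C'$ is supported at $\fm$, then $\Res_{\psi v} = \Res_\psi \circ v_*$.
\item $\Res_\psi$ is $k$-linear in $\psi$, and it vanishes if $\psi = HD$ for a $Q$-linear map $H$.
\item Suppose $t$ is a system of parameters and $\lambda_1, \dots, \lambda_n$ are anticommuting odd $Q$-linear operators on $C$ with $D\lambda_i + \lambda_iD = t_i$. Then, for every cycle $z$,
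$$
\Res_\psi [z] = \res \left[ \frac{\psi(\lambda_1 \cdots \lambda_n z)}{t} \right].
$$
\end{enumerate}
\end{lem}

\begin{proof}
Consider the dg-algebra maps $K(x^{N+1}) \to K(x^N)$ given by $e_i \mapsto x_ie_i$. The direct limit of the complexes $\Hom_Q(K(x^N), C)$ is the total complex of the \v{C}ech complex
$$
C \to \bigoplus_i C[1/x_i] \to \cdots \to C[1/(x_1 \cdots x_n)].
$$
All terms but the first are acyclic. So $\phi \mapsto [\phi(1)]$ identifies $H_*(C)$ with the direct limit of the spaces of homotopy classes of chain maps $K(x^N) \to C$.

For $t = x^N$, the right-hand side of \eqref{eq:Res} is linear in $\phi$. It is unchanged on passing from $N$ to $N+1$, which multiplies the numerator by $x_1 \cdots x_n$. It vanishes when $\phi$ is null-homotopic, because the numerator then lies in $(x^N)\Omega^n$. It therefore defines $\Res_\psi$. For general $t$, compose $\phi$ with the dg-algebra map $K(x^N) \to K(t)$ given by $e_i \mapsto \sum_j c_{ij}e_j$. This map fixes $1$ and multiplies $e_1 \cdots e_n$ by $\det(c_{ij})$, so \eqref{eq:symbol} yields \eqref{eq:Res}.

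Part (1) and the linearity in (2) are immediate from \eqref{eq:Res}. If $\psi = HD$, the numerator for $t = x^N$ again lies in $(x^N)\Omega^n$. For (3), use the chain map $\phi(e_{i_1} \cdots e_{i_p}) = \lambda_{i_1} \cdots \lambda_{i_p} z$.
\end{proof}

The lemma applies to $\End(K)$ and to $(\Omega^\bullet, -df)$. It also applies to $HH(mf(Q,f))$ and $HH(mf^\fm(Q,0))$. Indeed, filter either of these by the length of a chain. The filtration is increasing and exhaustive, and its quotients are sums of complexes $\Hom(X_1,X_0) \otimes_k V$, which become acyclic when any $x_i$ is inverted.

\subsection{Comparing the trace and residue maps}

By Lemma \ref{chain} with $w = 0$, the map $\e_n$ vanishes on boundaries in $HH(mf^\fm(Q,0))$. We may thus define
$$
\rho = \Res_{\e_n} : HH_*(mf^\fm(Q,0)) \to k.
$$

\begin{thm} \label{compare}
We have $\rho = (-1)^n \trace$.
\end{thm}

\begin{proof}
We first check that $\rho$ is invariant. Extend $\sigma$ to forms by $dx_i \mapsto 2\,dx_i$, so that $\e \circ \sigma_* = \sigma \circ \e$ by \eqref{eq:series}. Represent a class $\gamma$ by a chain map $\phi$ on $K(x^N)$, and write $\e_n\phi(e_1 \cdots e_n) = g(x)\,dx$. Since $\sigma_*$ is $\sigma$-semilinear, $e_S \mapsto \sigma_*\phi(e_S)$ defines a chain map on $K((2x)^N)$, and it represents $\sigma_*\gamma$. Hence
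$$
\rho(\sigma_*\gamma) = \res \left[ \frac{2^n g(2x)\,dx}{(2x)^N} \right] = 2^{\,n + n(N-1) - nN} \res \left[ \frac{g(x)\,dx}{x^N} \right] = \rho(\gamma).
$$

By Proposition \ref{unique}, it remains to show that $\rho(\id_K[\,]) = (-1)^n$. Regard $e_i$ as the operator of left multiplication, so that $\del e_i = x_i$. On the Koszul complex of the single element $x_i$ we have $\delta' = dx_i \, e_i^*$, and so
$$
\e(e_i[\,]) = \str\bigl(e_i(1 - dx_i \, e_i^*)\bigr) = dx_i \str(e_ie_i^*) = -dx_i.
$$
As $K$ is the tensor product of these complexes, Lemma \ref{mult} gives $\e(e_1 \cdots e_n[\,]) = (-1)^n dx$. Now apply Lemma \ref{residue}(1) to the chain map $a \mapsto a[\,]$ on $\End(K)$, and then Lemma \ref{residue}(3) with $\lambda_i(a) = e_ia$ and $z = \id_K$. We get
$$
\rho(\id_K[\,]) = \res \left[ \frac{(-1)^n dx}{x_1, \dots, x_n} \right] = (-1)^n. \qedhere
$$
\end{proof}

\subsection{Proofs of the theorem and the conjecture}

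\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha$ and $\beta$ be cycles, with $\e(\alpha)$ homologous to $g\,dx$ and $\e(\beta)$ homologous to $h\,dx$. By Lemma \ref{mult},
$$
(-1)^n \e(\Psi\beta) = h\,dx + df \wedge \nu
$$
for some form $\nu$. Define $\psi : \Omega^\bullet \to \Omega^n$ by sending $\omega$ to the top component of $\omega \wedge (h\,dx + df \wedge \nu)$. It vanishes on $df \wedge \Omega^\bullet$. Since $\Psi\beta$ is a cycle, $v(\gamma) = (-1)^n \gamma \star \Psi\beta$ defines a chain map from $HH(mf(Q,f))$ to $HH(mf^\fm(Q,0))$, and $\e_n \circ v = \psi \circ \e$ by Lemma \ref{mult}. Equation \eqref{eq:eta}, Theorem \ref{compare} and Lemma \ref{residue}(1) now give
$$
\eta_{mf}(\alpha, \beta) = \Res_{\e_n}[v(\alpha)] = \Res_\psi[\e(\alpha)] = \Res_\psi[g\,dx],
$$
where $\Res_\psi$ is taken on the complex $(\Omega^\bullet, -df)$.

The part of $\psi$ involving $\nu$ factors through the differential $-df$. By Lemma \ref{residue}(2), we may therefore replace $\psi$ with $\omega \mapsto \omega \wedge h\,dx$. Let $\iota_i$ be contraction with $\del/\del x_i$. The operators $\lambda_i = -\iota_i$ satisfy the hypotheses of Lemma \ref{residue}(3) with $t_i = f_i$, and
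$$
\lambda_1 \cdots \lambda_n (g\,dx) = (-1)^n (-1)^{n(n-1)/2} g = (-1)^{n(n+1)/2} g.
$$
Hence
$$
\eta_{mf}(\alpha, \beta) = (-1)^{n(n+1)/2} \res \left[ \frac{gh\,dx}{f_1, \dots, f_n} \right]. \qedhere
$$
\end{proof}

\begin{cor}
Conjecture \ref{conj} is true.
\end{cor}

\begin{proof}
Shklyarov \cite[Section 4.1]{Shk16} defines $I_f(0)$ on the Hochschild complex of the endomorphism algebra $Q \otimes_\C \End_\C(V)$ of a generator of $mf(Q,f)$. One inserts copies of $-\delta$ into a chain in all possible ways, and then applies
$$
q_0A_0[q_1A_1|\cdots|q_mA_m] \mapsto \frac{(-1)^{\sum_i i|A_i|}}{m!} \str(A_0 \cdots A_m) \, q_0 \, dq_1 \cdots dq_m,
$$
where $q_i \in Q$ and $A_i \in \End_\C(V)$. For $a_i = q_iA_i$, the right-hand side is $\frac{1}{m!}\str(a_0a_1' \cdots a_m')$. Indeed, moving the $dq_i$ to the left produces the sign $(-1)^{\sum_i (m-i)|A_i|}$, and the supertrace vanishes unless $\sum_i |A_i|$ is even. Thus $I_f(0)$ is given by \eqref{eq:series} and equals $\e$. Since $I_f(0)$ is an isomorphism, the left-hand side of \eqref{eq:cf} is not identically zero. Comparing \eqref{eq:cf} with Theorem \ref{main} gives $c_f = (-1)^{n(n+1)/2}$.
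\end{proof}

\section{Recovering the Hirzebruch--Riemann--Roch formula} \label{sec:HRR}

Let $Q$ and $f$ be as in Theorem \ref{main}, and suppose $n$ is even. The Chern character of $X \in mf(Q,f)$ is
$$
ch(X) = \e(\id_X[\,]) = \frac{1}{n!}\str\bigl((\delta_X')^n\bigr) \in \Omega^n/df \wedge \Omega^{n-1}.
$$

\begin{cor}[{\cite[Theorem 4.1.4(i)]{PV}}]
For $X, Y \in mf(Q,f)$,
$$
\dim_k H_0\Hom(X,Y) - \dim_k H_1\Hom(X,Y) = (-1)^{\binom{n}{2}} \langle ch(X), ch(Y) \rangle_{\res}.
$$
\end{cor}

\begin{proof}
The identification $HH_*(\Perf(k)) = k$ sends the identity of a complex to its Euler characteristic (see \cite{Shk13}). So the left-hand side is $\eta_{mf}(\id_Y[\,], \id_X[\,])$. Apply Theorem \ref{main}, noting that $n(n+1)/2$ and $\binom{n}{2}$ have the same parity when $n$ is even.
\end{proof}

\end{document}
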